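\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gl}{\mathfrak{gl}(2,\R)}
\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\koniec}{\hfill$\Box$\vskip7pt}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Seventh order ODEs, binary sextics and $G_2$ torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 7th order ODE with vanishing W\"unschmann invariants induces a conformal split $G_2$ structure on its solution space. Dunajski and Godli\'nski showed, using computer algebra, that exactly three of these geometries have no torsion in the 27--dimensional representation: one is flat, one is nearly parallel and one is closed. We give a short proof which can be checked by hand. The torsion turns out to be the cross product followed by an element of $\gl$, and the Bianchi identities reduce to a few relations between highest weight vectors.
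\end{abstract}
\maketitle

\section{Introduction}
Consider the cuspidal cubic $x=\xi^2$, $y=\xi^3$. Here are two ways of placing it in a seven--parameter family. We can regard it as one of the curves
\[
y=P(x)^{3/2}+Q(x),\qquad \deg P\leq 2,\quad \deg Q\leq 3,
\]
or we can lift it to a Legendrian twisted cubic in $\mathbb{RP}^3$ and move it by $Sp(4,\R)$. In both cases the first order variations of $y$ at fixed $x$ are the polynomials of degree at most six in $\xi$. Thus tangent vectors to the parameter space are binary sextics. Sextics carry an invariant cross product, so the parameter space acquires a conformal split $G_2$ structure. The same happens on the solution space $M$ of any 7th order ODE whose W\"unschmann invariants vanish.

Dunajski and Godli\'nski \cite[Theorem 5.2]{DG} proved that these two families, together with the solutions of $y^{(7)}=0$, account for all cases in which the 27--dimensional part of the $G_2$ torsion is zero. Their proof constructs the normal Cartan connection on the jet space by Tanaka--Morimoto theory, and then solves more than 600 quadratic equations by computer. \v{C}ap, Doubrov and The \cite{CDT} have since explained conceptually why such a connection descends to $M$, but we know of no other proof of the classification.

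We shall prove it (Theorem \ref{main}, stated in Section 4) by working directly on $M$. The Cartan connection on the jet space and the explicit W\"unschmann invariants are not needed. There are three steps.
\begin{itemize}
\item A single exterior derivative shows that, in the case of interest, there is a $\gl$ connection with torsion $T(X,Y)=A(X\times Y)$, where $A$ takes values in $\gl$ (Section 6).
\item Comparing two coefficients in the Bianchi identity shows that $A$ is either scalar or trace--free. A short linear calculation then shows that the value of $A$ at one point determines the geometry (Section 7).
\item A formula for the differential of $\p F/\p y^{(6)}$ reads off $A$ from the equation $y^{(7)}=F$. The three known equations realise all its possible values (Sections 6 and 8).
\end{itemize}
The calculations are short because highest weight vectors are constant coefficient expressions in the derivatives of one polynomial (Lemma \ref{hw}).

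The three irreducible components of the torsion, the dichotomy in the second step, and the division into orbits were all found in \cite{DG}. What we supply is the formula for $T$ and a derivation by hand; no lemma of \cite{DG} is used. Analysing structure equations by $SL(2)$ representation theory follows Bryant \cite{B91}, and Smith \cite{Smith} has used it for five--dimensional $GL(2,\R)$ structures. Polynomial one--forms and their integrability condition are used by Kry\'nski \cite{Kry} and by Ferapontov and Kruglikov \cite{FK}, and a version of the combination $\rho+3\pi'$ of Section 6 occurs in \cite{Kry}.

\section{$GL(2,\R)$ structures}
Let $V_n$ be the irreducible representation of $SL(2,\R)$ on polynomials of degree at most $n$ in $\xi$, and put $V=V_6$. A prime always denotes $\p/\p\xi$. The Lie algebra $\gl=V_2\oplus V_0$ acts on $V$ by
\be\label{action}
(a,\lambda)\cdot p=ap'+(\lambda-3a')p.
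\ee
A $GL(2,\R)$ structure on a seven--manifold $M$ is given locally by a $V$--valued one--form $\theta(\xi)$ whose coefficients form a coframe. This form is defined up to the group $G$ generated by $SL(2,\R)$, the reflection $\xi\to-\xi$, and the non--zero scalars. We write
\[
\theta_k=\p^k\theta/\p\xi^k,\qquad \theta_{ij\dots}=\theta_i\wedge\theta_j\wedge\dots\,.
\]
For each $\xi$ the forms $\theta_0,\dots,\theta_6$ are a coframe, and $\theta_7=0$. The \emph{order} of $\theta_{ij\dots}$ is $i+j+\dots$\,.

At a point of $M$ we identify the tangent space with $V$. An element of $\Lambda^kV^*\otimes V_n$ is then a polynomial $\Phi(\xi)$ with values in $k$--forms, such that $\Phi^{(n+1)}=0$.

\begin{lemma}\label{hw}
The highest weight vectors in $\Lambda^kV^*\otimes V_n$ are the non--zero constant linear combinations $\Phi$ of monomials of one order $r$ such that $\Phi^{(n+1)}=0$. Such a vector generates a copy of $V_{2r-6k+n}$.
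\end{lemma}
\noindent{\bf Proof.}
Write $\Phi=\sum c_I(\xi)\theta_I$. The element $\theta\in V^*\otimes V$ is invariant, and translations of $\xi$ commute with differentiation. So a translation only shifts the argument of the $c_I$, and $\Phi$ is fixed by all translations iff the $c_I$ are constant. To find the weight put $\xi=0$: the covector $\theta_j(0)$ has weight $2j-6$, and $1\in V_n$ has weight $n$.
\koniec

The highest weight vectors in $V^*\otimes\gl$ are therefore
\be\label{hw1}
(\theta_4,0),\quad(\theta_5,0),\quad(\theta_6,0),\quad(0,\theta_6),
\ee
of types $V_4,V_6,V_8,V_6$. We also recall the decompositions
\be\label{deco}
\begin{aligned}
\Lambda^2V^*\cong\Lambda^5V^*&=V_2\oplus V_6\oplus V_{10},\\
\Lambda^3V^*\cong\Lambda^4V^*&=V_0\oplus V_4\oplus V_6\oplus V_8\oplus V_{12}.
\end{aligned}
\ee
The summand $V_2\subset\Lambda^2V^*$ is generated by $\omega=\theta_{16}-\theta_{25}+\theta_{34}$.

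\subsection{Ordinary differential equations}
Let $M$ be the local solution space of
\be\label{ode}
y^{(7)}=F(x,y,y^{(1)},\dots,y^{(6)}),
\ee
and let $y=Z(x,t)$, $t\in M$, be the general solution. Subscripts on $F$ denote derivatives with respect to $y^{(k)}$, and $d$ is the exterior derivative on $M$, taken at fixed $x$. The geometry on $M$ is defined by the following result of Dunajski and Tod, and of Doubrov.

\begin{theo}[\cite{DT,Dou}]\label{wun}
There are five polynomials in the $F_k$ and their total derivatives (the W\"unschmann invariants) which vanish along a solution iff the solutions of the linearised equation are the functions $m(x)p(\xi(x))$, $p\in V$, for some $m$ and $\xi$ with $m\xi_x\neq0$. This condition is contact invariant. If it holds for all solutions, then $M$ has a contact invariant $GL(2,\R)$ structure, characterised by
\be\label{dZ}
dZ=m\,\theta(\xi),\qquad m=m(x,t),\quad\xi=\xi(x,t).
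\ee
\end{theo}

\section{$G_2$ structures from $GL(2,\R)$ structures}
Put $C=\theta_{03}-2\theta_{12}$. Differentiation gives
\be\label{table}
\begin{aligned}
C'&=\theta_{04}-\theta_{13}, & C''&=\theta_{05}-\theta_{23}, & C'''&=\theta_{06}+\theta_{15}-\theta_{24},\\
C^{(4)}&=2\theta_{16}-\theta_{34}, & C^{(5)}&=2\theta_{26}-\theta_{35}, & C^{(6)}&=\theta_{36}-\theta_{45},
\end{aligned}
\ee
and $C^{(7)}=0$. By Lemma \ref{hw}, $C$ is an $SL(2,\R)$--invariant two--form with values in $V$. It is the cross product, up to a constant. The forms
\be\label{phi}
\begin{aligned}
\phi&=\theta_{036}-\theta_{045}-2\theta_{126}+\theta_{135}-\theta_{234},\\
\psi&=\theta_{0246}-\theta_{0156}-\theta_{0345}-2\theta_{1236}+\theta_{1245}
\end{aligned}
\ee
satisfy $\phi'=\psi'=0$, so they are invariant too. By (\ref{deco}) such forms are unique up to scale. Hence $\phi$ is a constant multiple of the three--form which defines the conformal split $G_2$ structure in \cite{DG}, and $*\phi$ is a constant multiple of $\psi$.

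\subsection{Fernandez--Gray types}
The intrinsic torsion of $\phi$ is defined \cite{FG,B03} by
\be\label{FG}
d\phi=\tau_0*\!\phi+\tfrac34\Theta\wedge\phi+*\tau_3,\qquad d*\!\phi=\Theta\wedge*\phi-\tau_2\wedge\phi.
\ee
The function $\tau_0$, the two--form $\tau_2$, the three--form $\tau_3$ and the Lee form $\Theta$ lie in the representations $\W_1,\dots,\W_4$ of $G_2$, of dimensions $1,14,27,7$. By (\ref{deco}), these restrict to $SL(2,\R)$ as
\[
\W_1=V_0,\quad \W_2=V_2\oplus V_{10},\quad \W_3=V_4\oplus V_8\oplus V_{12},\quad \W_4=V_6.
\]
A change of conformal gauge rescales $\tau_0,\tau_2,\tau_3$ and adds an exact form to $\Theta$. The type $\W_1+\W_2+\W_4$ is the condition $\tau_3=0$.

\section{$G_2$ structures from ODEs}
In the next two theorems (\ref{ode}) is an equation with vanishing W\"unschmann invariants. The first is auxiliary. It is a version of the part of \cite[Theorem 5.1]{DG} that we need, and is proved in Section 6.

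\begin{theo}\label{crit}
The form $\tau_3$ vanishes iff $F_{66}=0$. In that case $\tau_2$ vanishes iff $F_{65}=0$. If both forms vanish, then $\tau_0$ vanishes iff $F_{64}=0$.
\end{theo}

The second is the theorem of Dunajski and Godli\'nski. It is proved in Section 8.

\begin{theo}\label{main}
Suppose that $M$ is connected and $\tau_3=0$. Then $d\Theta=0$, and exactly one of the following cases occurs. In each case the $GL(2,\R)$ structure near any point of $M$, and with it the conformal $G_2$ structure, is isomorphic to that on an open subset of the solution space of the stated equation.
\begin{itemize}
\item[1.] $\tau_0=\tau_2=0$, and the equation is $y^{(7)}=0$. This geometry is flat. No other case is torsion--free in any conformal gauge.
\item[2.] $\tau_2=0$ and $\tau_0$ is nowhere zero (type $\W_1+\W_4$). The equation is
\be\label{noth}
y^{(7)}=7\frac{y^{(6)}y^{(4)}}{y^{(3)}}+\frac{49}{10}\frac{(y^{(5)})^2}{y^{(3)}}
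-28\frac{y^{(5)}(y^{(4)})^2}{(y^{(3)})^2}+\frac{35}{2}\frac{(y^{(4)})^4}{(y^{(3)})^3}.
\ee
In a suitable gauge, $\phi$ is locally the invariant nearly parallel structure on the isotropy irreducible space $SO(3,2)/SO(2,1)$.
\item[3.] $\tau_0=0$ and $\tau_2$ is nowhere zero (type $\W_2+\W_4$). The equation is
\be\label{cusp}
y^{(7)}=\frac{21}{5}\frac{y^{(6)}y^{(5)}}{y^{(4)}}-\frac{84}{25}\frac{(y^{(5)})^3}{(y^{(4)})^2}.
\ee
In a suitable local gauge, $\phi$ is closed.
\end{itemize}
Conversely, these three equations have vanishing W\"unschmann invariants and the stated types.
\end{theo}

\section{Examples}
We first check the W\"unschmann conditions for (\ref{noth}) and (\ref{cusp}). This is known \cite{Dou,DG}, but we shall use the details. The invariants of these equations are rational functions on the jet space, so it is enough to show that they vanish along an open set of solutions.

\subsection*{Example 1}
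Put $z=dy/dx$. It is a classical fact (see \cite{DS}) that the contact symmetries of (\ref{noth}) form the algebra $\mathfrak{sp}(4,\R)\cong\mathfrak{so}(3,2)$, whose generating functions are the quadratic forms in
\[
1,\quad x,\quad z,\quad xz-2y.
\]
A generating function evaluated on a solution is the corresponding variation of $y$. Substitution shows that $y=x^{3/2}$ solves (\ref{noth}). On this curve, with $x=\xi^2$, the four functions become $1,\ \xi^2,\ \frac32\xi,\ -\frac12\xi^3$. Their products span $V$. So the symmetry algebra is transitive on $M$ near this solution, and Theorem \ref{wun} shows that the invariants vanish there.

\subsection*{Example 2}
Equation (\ref{cusp}) says that $|y^{(4)}|^{-2/5}$ is a polynomial of degree at most two. Let $P$ be such a polynomial, with discriminant $\Delta\neq0$, and let $Q$ be a cubic. On an interval where $P>0$,
\be\label{cuspsol}
y=P^{3/2}+Q\qquad\mbox{satisfies}\qquad y^{(4)}=\tfrac{9}{16}\Delta^2P^{-5/2},
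\ee
so it solves (\ref{cusp}). The variations $\frac32v\,\delta P+\delta Q$, where $v=\sqrt P$, form a seven--dimensional space, so these solutions fill an open subset of $M$. The variations are polynomials of degree at most three in $(x,v)$. Parametrise the conic $v^2=P(x)$ by ratios of quadratics in $\xi$ with a common denominator $q$. The variations then span $q^{-3}V$, and Theorem \ref{wun} applies. We record two cases:
\be\label{two}
\begin{aligned}
P&=x, & x&=\xi^2, & P\xi_x&=\tfrac12\xi,\\
P&=1+x^2,\quad & x&=2\xi/(1-\xi^2),\quad & P\xi_x&=\tfrac12(1+\xi^2).
\end{aligned}
\ee

\section{Construction of the connection}
Applying $d$ to (\ref{dZ}) gives
\be\label{key}
d\theta=\pi\wedge\theta_1+\rho\wedge\theta_0,\qquad \pi=-d\xi,\quad \rho=-d\log|m|.
\ee
Here $d\theta$ is obtained by differentiating the coefficients of $\theta$ and then substituting $\xi(x,t)$. Thus the polynomial $\theta_0\wedge\theta_1\wedge d\theta$ vanishes for $\xi$ in an interval, and hence for all $\xi$.

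Let $\mathcal T\subset\Lambda^2V^*\otimes V$ consist of the forms which lie in the ideal generated by $\theta_0,\theta_1$ for every $\xi$. This subspace is $G$--invariant, as $\theta_0,\theta_1$ span the annihilator of the sextics with a double root at $\xi$. A connection is a one--form $\Gamma=(\gamma,\sigma)$ with values in $V_2\oplus V_0$, and by (\ref{action}) its torsion is
\be\label{tor}
T=d\theta+\Gamma\wedge\theta,\qquad \Gamma\wedge\theta=\gamma\wedge\theta_1+(\sigma-3\gamma')\wedge\theta_0.
\ee
So $T\in\mathcal T$ for every $\Gamma$. Let $B:V_4\to\mathcal T$ be the equivariant map with $B(1)=\theta_{05}$, which exists by Lemma \ref{hw}.

\begin{prop}\label{conn}
There is a unique connection whose torsion has the form
\[
T=A\cdot C+B(b),\qquad A=(a,\lambda)\in\gl,\quad b\in V_4.
\]
\end{prop}
\noindent{\bf Proof.}
A highest weight vector in $\mathcal T$ is a combination of $\theta_{0r}$ and $\theta_{1,r-1}$, of type $V_{2r-6}$, so $3\leq r\leq7$. Since $\theta_{03}^{(7)}=28\theta_{46}$ and $\theta_{04}^{(7)}=14\theta_{56}$ are non--zero, the only ones with $r=3,4$ are the multiples of $C$ and of $C'$. They generate $\gl\cdot C$. The others lie in the span of $\theta_{05},\theta_{14},\theta_{06},\theta_{15},\theta_{16}$. The map $\Gamma\mapsto\Gamma\wedge\theta$ sends the vectors (\ref{hw1}) to
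\[
3\theta_{05}-\theta_{14},\qquad 3\theta_{06}-\theta_{15},\qquad -\theta_{16},\qquad -\theta_{06},
\]
and these, together with $\theta_{05}$, are a basis of that span. So the map is injective, and $\gl\cdot C\oplus B(V_4)$ is a complement to its image in $\mathcal T$. The complement is $G$--invariant, because the reflection changes $C$, $C'$ and $\theta_{05}$ at most by a sign.
\koniec

\subsection{Torsion}
We use this connection from now on. For $T\in\Lambda^2V^*\otimes V$ let $\delta_T$ be the antiderivation of the exterior algebra with $\delta_T\theta_k=T^{(k)}$. It commutes with $\p/\p\xi$.

\begin{prop}\label{types}
The Lee form is $\Theta=-4\sigma$, and $\tau_0,\tau_2,\tau_3$ are the images of $\lambda,a,b$ respectively under injective linear maps.
\end{prop}
\noindent{\bf Proof.}
As $\phi$ and $\psi$ are $SL(2,\R)$--invariant, (\ref{tor}) gives
\[
d\phi=-3\sigma\wedge\phi+\delta_T\phi,\qquad d\psi=-4\sigma\wedge\psi+\delta_T\psi.
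\]
By Schur's lemma and (\ref{deco}), $\delta_T\phi$ depends only on $\lambda$ and $b$, and $\delta_T\psi$ only on $a$. Neither has a component of type $V_6$. Comparing with (\ref{FG}), it remains to check that three maps are non--zero. Formulae (\ref{table}) and (\ref{phi}) give $\delta_T\phi=\sum_{k=0}^6(-1)^kT^{(k)}\wedge C^{(6-k)}$.

For $T=C$ the coefficient of $\theta_{0156}$ in this sum is $-6$, so $\delta_C\phi=6\psi$.

For $T=C'$ the five terms of $\psi$ contribute $1,2,2,0,1$ to the coefficient of $\theta_{01456}$ in $\delta_T\psi$, so $\delta_T\psi\neq0$.

For $T=\theta_{05}$ we work modulo $\theta_6$. Then $T^{(k)}\equiv\theta_k\wedge\theta_5$, and so $\delta_T\phi\equiv-3\theta_5\wedge\phi\not\equiv0$.
\koniec

\noindent{\bf Proof of Theorem \ref{crit}.}
Differentiating (\ref{dZ}) $k$ times in $x$ gives
\be\label{dyk}
dy^{(k)}=m\xi_x^k\,\theta_k+\Big(km_x\xi_x^{k-1}+\binom k2m\xi_x^{k-2}\xi_{xx}\Big)\theta_{k-1}+\dots\,.
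\ee
The coefficient of $\theta_6$ in $dy^{(7)}=\sum F_k\,dy^{(k)}$ therefore yields
\be\label{F6}
F_6=7\,\p_x\log|m\xi_x^3|.
\ee
Along each solution $\p_x=\xi_x\p_\xi$, so $d\log|\xi_x|=-\pi'$, and
\[
dF_6=-7\xi_x(\rho+3\pi')'.
\]
Write $T=\pi_T\wedge\theta_1+\rho_T\wedge\theta_0$. By (\ref{key}) and (\ref{tor}) we have $\pi\equiv\pi_T-\gamma$ and $\rho\equiv\rho_T+3\gamma'-\sigma$ modulo $\theta_0,\theta_1$. The form $\gamma$ cancels in $\rho+3\pi'$, and $\sigma'=0$. Hence
\be\label{dF6}
\sum_kF_{6k}\,dy^{(k)}\equiv-7\xi_x(\rho_T+3\pi_T')'\qquad\mbox{mod }\theta_0,\dots,\theta_3.
\ee
For the term $A\cdot C$ we can take
\be\label{AC}
\pi_T=a\theta_3+2(\lambda-3a')\theta_2,\qquad \rho_T=-a\theta_4-(\lambda-3a')\theta_3,
\ee
which contributes $2a\theta_5+5(\lambda-2a')\theta_4$ to $(\rho_T+3\pi_T')'$.

Equivariance under translations and dilations shows that the coefficient of a monomial of order $r$ in $B(b)$ is a constant multiple of $b^{(5-r)}$, and is zero if $r>5$. So $B(b)=b\,\theta_{05}$ plus terms of lower order, and it contributes $-b\,\theta_6$ modulo $\theta_0,\dots,\theta_5$. Using (\ref{dyk}) to compare the coefficients of $\theta_6,\theta_5,\theta_4$ in (\ref{dF6}), we find
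\be\label{read}
\begin{aligned}
m\xi_x^5F_{66}&=7b(\xi),\\
m\xi_x^4F_{65}&=-14a(\xi) &&\mbox{if } b=0,\\
m\xi_x^3F_{64}&=-35\lambda &&\mbox{if } a=b=0.
\end{aligned}
\ee
The theorem now follows from Proposition \ref{types}.
\koniec

\section{Bianchi identities}
Assume that $\tau_3=0$, so that $T=A\cdot C$. Denote the curvature and the covariant derivative of $A$ by
\[
R=d\Gamma+\Gamma\wedge\Gamma=(\Omega,\Sigma),\qquad \nabla A=dA+[\Gamma,A]-\sigma A=(\nu,\mu).
\]
Thus $\Omega$ and $\nu=\nabla a$ take values in $V_2$, while $\Sigma=d\sigma$ and $\mu=d\lambda-\sigma\lambda$ are scalar forms. The Bianchi identity $R\wedge\theta=dT+\Gamma\wedge T$ becomes
\be\label{bianchi}
L=S(A),\qquad\mbox{where}\quad L=R\wedge\theta-\nabla A\wedge C,\quad S(A)=A\cdot\delta_{A\cdot C}C.
\ee
We regard $L$ as an equivariant linear function of $(\Omega,\Sigma,\nu,\mu)$. By (\ref{tor}) and (\ref{AC}),
\be\label{L}
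\begin{aligned}
L={}&\big[\Omega-\nu\wedge\theta_3-2(\mu-3\nu')\wedge\theta_2\big]\wedge\theta_1\\
&+\big[\Sigma-3\Omega'+\nu\wedge\theta_4+(\mu-3\nu')\wedge\theta_3\big]\wedge\theta_0.
\end{aligned}
\ee
By Lemma \ref{hw}, in a highest weight vector of type $V_{2r-10}$ the forms $\Omega,\Sigma,\nu,\mu$ have orders $r,\ r+1,\ r-3,\ r-2$, where $r\geq5$.

\begin{lemma}\label{dich}
At every point $\lambda a=0$.
\end{lemma}
\noindent{\bf Proof.}
Expand $S(A)=\lambda^2S_0+\lambda S_1(a)+S_2(a)$, with $S_j$ of degree $j$ in $a$. Since $\mathrm{Sym}^2V_2=V_0\oplus V_4$, the part of $S(A)$ of type $V_2$ is $S_1(\lambda a)$. Suppose that $\lambda a\neq0$ at some point. Then the image of $L$, being invariant, contains all of $S_1(V_2)$. So $S_1(1)$ is the image of a highest weight vector with $r=6$.

For such a vector $\nu=\mu=0$ by (\ref{hw1}). Also $\Omega''=0$, since otherwise it would generate a copy of $V_4$ in $\Lambda^2V^*$. Hence both $\Sigma$ and $\Omega'$ are multiples of $\omega$, and modulo $\theta_1$ the form (\ref{L}) is a multiple of
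\[
\omega\wedge\theta_0\equiv\theta_{034}-\theta_{025}.
\]
On the other hand $S_1(1)=\delta_CC'+\delta_{C'}C$, and modulo $\theta_1$ the formulae (\ref{table}) give
\begin{align*}
\delta_CC'&\equiv C\wedge\theta_4-\theta_0\wedge C^{(4)}-C'\wedge\theta_3\equiv3\theta_{034},\\
\delta_{C'}C&\equiv C'\wedge\theta_3-\theta_0\wedge C^{(4)}-2C''\wedge\theta_2\equiv2\theta_{025}.
\end{align*}
The sum is not a multiple of $\theta_{034}-\theta_{025}$, which is a contradiction.
\koniec

\begin{lemma}\label{inj}
The map $L$ is injective on the subspace $\nu=0$, and on the subspace $\mu=0$.
\end{lemma}
\noindent{\bf Proof.}
Both subspaces are invariant, so it is enough to consider a highest weight vector in one of them with $L=0$. Reducing (\ref{L}) modulo $\theta_0$ gives
\be\label{Om}
\Omega\equiv\nu\wedge\theta_3+2(\mu-3\nu')\wedge\theta_2\qquad\mbox{mod }\theta_0,\theta_1.
\ee
For $r\geq8$ this is an equality, since no two--form of that order involves $\theta_0$ or $\theta_1$. By (\ref{hw1}), the forms $\nu$ and $\mu$ can be non--zero only for $r=7,8,9$. By (\ref{deco}), $\Sigma=0$ if $r$ is $7$ or $9$. With constants $n,u,c$ the three cases are as follows.
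\begin{itemize}
\item[$r=7$:] $\nu=n\theta_4$, $\mu=0$ and $\Omega=-n\theta_{34}+6n\theta_{25}+c\theta_{16}$. The coefficient of $\theta_{035}$ in $L$ is $-12n$, so $n=0$.
\item[$r=8$:] $\nu=n\theta_5$, $\mu=u\theta_6$ and $\Omega=-n\theta_{35}-2(u-3n)\theta_{26}$. Then $0=\Omega'''=(4n-2u)\theta_{56}$. One of $n,u$ is zero by assumption, so both are.
\item[$r=9$:] $\nu=n\theta_6$, $\mu=0$ and $\Omega=-n\theta_{36}$. The coefficient of $\theta_{046}$ in $L$ is $2n$, so $n=0$.
\end{itemize}
Thus $\nu=\mu=0$. Now (\ref{Om}) makes $\Omega$ a combination of $\theta_{05},\theta_{14},\theta_{06},\theta_{15},\theta_{16}$. Their third derivatives
\[
\theta_{35}+3\theta_{26},\quad 3\theta_{35}+3\theta_{26},\quad\theta_{36},\quad\theta_{45}+3\theta_{36},\quad\theta_{46}
\]
are independent, so $\Omega'''=0$ forces $\Omega=0$. Finally $\Sigma\wedge\theta(\xi)=0$ for all $\xi$, and so $\Sigma=0$.
\koniec

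\begin{prop}\label{closed}
We have $\nabla\lambda=0$ and $d\sigma=0$. Moreover $R$ and $\nabla A$ are homogeneous quadratic polynomials in $A$, which are the same for all equations with $\tau_3=0$.
\end{prop}
\noindent{\bf Proof.}
On the open set where $\lambda\neq0$ we have $a=0$, and hence $\nu=0$. By Lemma \ref{inj} the equation $L=\lambda^2S_0$ has only one solution with $\nu=0$, which must be $SL(2,\R)$--invariant. There are no invariant covectors, so $\mu=0$ on this set. Clearly $\mu=0$ in the interior of the set where $\lambda=0$. By continuity $\mu=0$ everywhere.

Apply to (\ref{bianchi}) a fixed equivariant left inverse of the restriction of $L$ to $\mu=0$. This expresses $R$ and $\nu$ as quadratic polynomials in $A$. Since $\lambda a=0$, the form $S(A)$ has components of types $V_0$ and $V_4$ only. Neither occurs in $\Lambda^2V^*$, so $\Sigma=0$.
\koniec

\section{The three geometries}
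\noindent{\bf Proof of Theorem \ref{main}.}
Propositions \ref{types} and \ref{closed} give $d\Theta=0$. Along any curve, both $\lambda$ and $A$ satisfy first order differential equations which admit the zero solution. So each of them vanishes everywhere or nowhere on $M$. Together with Lemma \ref{dich} this gives the three cases
\[
A=0;\qquad \lambda\neq0,\ a=0;\qquad \lambda=0,\ a\neq0.
\]

\vskip5pt
\noindent\emph{The value of $A$ determines the geometry.}
This is Cartan's standard argument. On the $G$--bundle of coframes, $\eta=(\theta,\Gamma)$ is itself a coframe. By Proposition \ref{closed} it satisfies
\[
d\eta=\tfrac12c(A)(\eta,\eta),\qquad dA=f(A)\eta,
\]
where the polynomials $c$ and $f$ do not depend on the ODE. Fix a point $e$ of the bundle. For small $u\in\R^{11}$ let $E(s,u)$ be the integral curve through $e$ of the vector field on which $\eta=u$. Then $E^*\eta=u\,ds+\beta$, where $\beta$ does not involve $ds$, and
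\[
\p_sA=f(A)u,\qquad \p_s\beta=du+c(A)(u,\beta),\qquad \beta|_{s=0}=0.
\]
Hence in the coordinates $u\mapsto E(1,u)$ the form $\eta$ depends only on $A(e)$. Two geometries which share a value of $A$ are therefore related by a local diffeomorphism of the bundles preserving $\theta$. It maps fibres to fibres, and descends to an isomorphism of the $GL(2,\R)$ structures.

The substitution $\theta\to k\theta$, $k\neq0$, changes $A$ to $A/k$. So the set $\lambda a=0$ consists of five $G$--orbits: the origin, the set $\lambda\neq0$, and the non--zero quadratics $a$ with positive, negative or zero discriminant.

\vskip5pt
\noindent\emph{All five orbits occur.}
The three equations satisfy the W\"unschmann conditions (Section 5) and have $F_{66}=0$, so (\ref{read}) applies. For $y^{(7)}=0$ it gives $A=0$. For (\ref{noth}) we have $F_6=7y^{(4)}/y^{(3)}$, so $a=0$ and $\lambda\neq0$.

For (\ref{cusp}) we have $F_6=\frac{21}{5}y^{(5)}/y^{(4)}$. Thus $a$ is nowhere zero, and $\lambda=0$ by Lemma \ref{dich}. Along a solution (\ref{cuspsol}), formula (\ref{F6}) shows that $m\xi_x^3$ is a constant multiple of $(y^{(4)})^{3/5}$. Then (\ref{read}) gives, with non--zero constants,
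\[
a(\xi)=\mbox{const}\cdot(y^{(4)})^{-2/5}\xi_x=\mbox{const}\cdot P\xi_x.
\]
By (\ref{two}) the discriminant of $a$ is positive for $P=x$ and negative for $P=1+x^2$. Both solutions lie in the connected region $y^{(4)}>0$ of the jet space, so the discriminant also takes the value zero there. This proves the local equivalences and the converse statement.

\vskip5pt
\noindent\emph{The conformal gauge.}
As $d\sigma=0$, we can rescale $\theta$ locally so that $\sigma=0$. Then $\lambda$ is constant, and the proof of Proposition \ref{types} gives
\[
d\phi=6\lambda\psi,\qquad d\psi=\delta_{a\cdot C}\psi.
\]
So $\phi$ is torsion--free in case 1, nearly parallel in case 2 and closed in case 3. Cases 2 and 3 are not torsion--free in any gauge, because the vanishing of $\tau_0$ and $\tau_2$ is conformally invariant.

In case 2 the gauge $\lambda=1$ is canonical. It is therefore preserved by the algebra $\mathfrak{so}(3,2)$ of Example 1, which is transitive near $y=x^{3/2}$. This algebra is simple, so it acts effectively by Killing vectors, and its three--dimensional isotropy algebra acts faithfully on the tangent space. The isotropy preserves both the metric and the $GL(2,\R)$ structure, so it is the irreducible $\mathfrak{sl}(2,\R)\cong\mathfrak{so}(2,1)$. Thus $M$ is locally $SO(3,2)/SO(2,1)$, and $\phi$ is invariant.
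\koniec

The same proof applies to holomorphic equations, where the non--zero quadratics form two orbits instead of three. These include the equations of complete families of rational curves with self--intersection number six, whose W\"unschmann invariants vanish \cite{Dou}. A weak $G_2$ structure arising in this way belongs to case 2, so it is locally $SO(5,\C)/SO(3,\C)$. In a Riemannian real form of this space the isotropy algebra $\mathfrak{so}(3)$ is a maximal subalgebra. This excludes $\mathfrak{so}(3,2)$ and $\mathfrak{so}(4,1)$, whose maximal compact subalgebras have dimensions four and six. We recover the conclusion of \cite{DG} that, locally and up to scale, the only Riemannian weak $G_2$ metric obtained from such curves is Bryant's metric \cite{B87} on $SO(5)/SO(3)$.

\end{document}
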